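\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof of semi-conjugacy rigidity]
{A short proof of semi-conjugacy rigidity for DA endomorphisms on the 2-torus}
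\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-invertible partially hyperbolic $C^1$ local diffeomorphism $f$ of $\TT^2$
whose linearization $A$ is a saddle. Gu and Xia proved that $f$ is semi-conjugate to $A$
exactly when it has an invariant dominated splitting. They also proved that the
semi-conjugacy determines stable Lyapunov exponents and, in the presence of an unstable
cone-field, forces $f$ to be Anosov and conjugate to $A$.

We give a short, self-contained proof of these theorems. The main step is to average the
logarithm of the length of an arc over all of its preimages. The increments of this
average are Riemann sums of a single function, and this yields the exponent in the
dominated direction at every point of the torus.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Franks \cite{F70}, a toral diffeomorphism homotopic to a hyperbolic
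automorphism has that automorphism as a factor. In the same paper Franks asked whether
this extends to local diffeomorphisms. A semi-conjugacy still exists on the universal
cover \cite{AH94}, but it need not descend to the torus. For Anosov endomorphisms the
obstruction was found by Ma\~n\'e--Pugh \cite{MP75} and Przytycki \cite{Pr76}: the
unstable direction at a point may depend on the past of that point. Gu and Xia
\cite{GX23} settled the partially hyperbolic case on $\TT^2$. The purpose of this paper is
to simplify the proof of their result, which consists of Theorems \ref{thmA}, \ref{thmB}
and \ref{thmC} below.

We keep their terminology. A \emph{DA endomorphism} is a non-invertible partially
hyperbolic $C^1$ local diffeomorphism $f:\TT^2\to\TT^2$ whose linearization $A$ has
eigenvalues $0<|\mu_s|<1<|\mu_u|$. It has a dominated bundle $E^1$, and a dominating
direction along each negative orbit. It is \emph{$sc$-DA} if $E^1$ is uniformly
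contracted, \emph{$cu$-DA} if the dominating directions are uniformly expanded, and
\emph{Anosov} if both hold; see Subsection \ref{sub:ph}. A \emph{semi-conjugacy} is a
continuous map $h:\TT^2\to\TT^2$, homotopic to the identity, with $h\circ f=A\circ h$.

\subsection{Existence of the semi-conjugacy}

One calls $f$ \emph{special} if the dominating direction does not depend on the negative
orbit, so that $T\TT^2$ has a $Df$-invariant dominated splitting. A toral Anosov
endomorphism is special if and only if it is conjugate to its linearization
\cite{AH94,MT19}. The first theorem extends one implication to DA endomorphisms.

\begin{maintheorem}[\cite{GX23}]\label{thmA}
Every special DA endomorphism is semi-conjugate to its linearization.
\end{maintheorem}

\subsection{Consequences of the semi-conjugacy}

The converse comes with a rigidity statement for each type of DA endomorphism. Write
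$\lambda^s(A)=\log|\mu_s|$, and $\lambda^s(p,f)$ for the Lyapunov exponent along $E^1$ of
a periodic point $p$.

\begin{maintheorem}[\cite{GX23}]\label{thmB}
Suppose that $h$ is a semi-conjugacy from a $cu$-DA endomorphism $f$ to $A$. Then $f$ is
Anosov and special, $h$ is a homeomorphism, and $\lambda^s(p,f)=\lambda^s(A)$ for all
$p\in\Per(f)$.
\end{maintheorem}

\begin{maintheorem}[\cite{GX23}]\label{thmC}
Suppose that $h$ is a semi-conjugacy from an $sc$-DA endomorphism $f$ to $A$, and let
$\Lambda$ be the closure of $\{x\in\TT^2\mid h^{-1}(h(x))=\{x\}\}$. Then $f$ is special,
$f^{-1}(\Lambda)=\Lambda=f(\Lambda)$, and
\begin{enumerate}
\item $\Per(f|_\Lambda)$ is dense in $\Lambda$;
\item $\lambda^s(p,f)=\lambda^s(A)$ for all $p\in\Per(f|_\Lambda)$.
\end{enumerate}
\end{maintheorem}

We derive both theorems from one estimate, whose proof is the same for the two types.

\begin{mainprop}\label{propD}
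If a DA endomorphism $f$ is semi-conjugate to $A$, then
\[
\lim_{k\to+\infty}\frac1k\log\big\|Df^k|_{E^1(x)}\big\|=\lambda^s(A)
\quad\text{uniformly in } x\in\TT^2 .
\]
\end{mainprop}

\begin{rmk}
In particular, item (2) of Theorem \ref{thmC} also holds for periodic points outside
$\Lambda$. Our contribution is the proof, and we claim no priority for this extension.
Further results on the $sc$-DA case appear in \cite[Appendix B]{GX26}.
\end{rmk}

\begin{rmk}
An, Gan, Gu and Shi \cite[Theorem 1.1 and Corollary 1.3]{AGGS23} proved two facts about a
$C^{1+\alpha}$ non-invertible Anosov map of $\TT^2$ with one-dimensional stable bundle. It
is special if all its periodic stable exponents agree, and a conjugacy to its
linearization is $C^{1+\alpha}$ along stable leaves. The $C^{1+\alpha}$ complement to
Theorem \ref{thmB} in \cite{GX23} is obtained by quoting these facts, and can be obtained
in the same way here. They are not used below.
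\end{rmk}

\subsection{Comparison to the earlier proofs}

The only earlier proof of Theorems \ref{thmA}--\ref{thmC} that we know is the one in
\cite{GX23}. The sequel \cite{GX26} treats non-linear Anosov factors, and refers to
\cite{GX23} for the linear factor. The differences are the following.

\begin{enumerate}
\item In \cite{GX23}, as in the Anosov case \cite{AGGS23}, one compares two arcs that
start near two periodic orbits and have a common forward image. This requires exponential
density of preimages, a shadowing lemma on $\Lambda$, an adapted metric, and a case
analysis at the ends of the fibers of $h$. We keep the idea of comparing arcs with a
common image, but average over all of them. None of those four ingredients is then needed.

\item For Theorem \ref{thmB}, the proof in \cite{GX23} further uses folding entropy and a
Ruelle inequality to find a negative center exponent. It then shows that $\Lambda$ is a
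hyperbolic attractor, and finally that $\Lambda=\TT^2$. Here Proposition \ref{propD} gives
contraction on the whole torus directly.

\item For Theorem \ref{thmA}, a second semi-conjugacy is built in \cite{GX23} on a
countable union of leaves and extended by continuity, separately for each type. We instead
observe that integer translations move the leaves in the expected order, as in
Poincar\'e's theory of the rotation number.

\item The geometry on $\RR^2$ is obtained in \cite{GX23} by adapting the dynamical
coherence theorem of Hall and Hammerlindl \cite{HH21}. We prove what we need from one
length estimate, Lemma \ref{lem:length}, which is valid for all integral curves of both
bundles.
\end{enumerate}

Several devices are borrowed. Averages over inverse branches were used to estimate
Lyapunov exponents by Andersson, Carrasco and Saghin \cite{ACS22}, for a different
problem. The cutting of a long path into short loops in Lemma \ref{lem:length} comes from
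Fried's work on homology directions \cite{Fr82}. Proposition \ref{prop:leaves} is known in
substance \cite{HH21,GX23}, and its last item follows an argument of Ures \cite{U12}.
Inequality \eqref{eq:almost} is from \cite{AGGS23}. The periodic points in Section
\ref{sec:sc} are found as in \cite{GX23}.

\vspace{8pt}\noindent
\textbf{Organization of this paper.}
Section \ref{sec:pre} contains the definitions and the geometry on the universal cover.
Theorem \ref{thmA} is proved in Section \ref{sec:special} and Proposition \ref{propD} in
Section \ref{sec:exp}. Sections \ref{sec:sc} and \ref{sec:cu} deduce Theorems \ref{thmC}
and \ref{thmB}, respectively.

\section{Preliminaries}\label{sec:pre}

Fix a DA endomorphism $f$ and a lift $F:\RR^2\to\RR^2$ under the projection
$\pi:\RR^2\to\TT^2$. Then $F$ is a bi-Lipschitz diffeomorphism, and $F(x+n)=F(x)+An$ for
$n\in\ZZ^2$. Put
\[
d=|\det A|\geqslant2\quad\text{and}\quad\rho=|\mu_s|.
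\]
We write $x=(x^s,x^u)$ in an eigenbasis of $A$, and use the metric in which this basis is
orthonormal. The length of a curve $I$ is denoted by $|I|$.

The algebraic integer $\mu_s$ is not in $\ZZ$, so both eigenvalues are irrational, and $A$
has no rational eigenline. Hence $n^s\neq0$ and $n^u\neq0$ for $n\in\ZZ^2\setminus\{0\}$,
and $\{n^s\mid n\in\ZZ^2\}$ is dense in $\RR$.

\subsection{Partial hyperbolicity}\label{sub:ph}

Domination means that $Df^N\mcc\subset\operatorname{int}\mcc\cup\{0\}$ for some
$N\geqslant1$ and some cone-field $\mcc=\{v_1+v_2\mid |v_1|\leqslant\alpha|v_2|\}$ defined
by a continuous splitting of $T\TT^2$ into lines. Lift $\mcc$ to $\RR^2$. By the usual
cone criterion \cite[Section 2]{CP15},
\[
E^1(x)=\{0\}\cup\{v\mid D_xF^{kN}v\notin\mcc\ \text{for all }k\geqslant0\},\qquad
E^2(x)=\bigcap_{k\geqslant0}DF^{kN}\mcc(F^{-kN}x)
\]
are continuous $DF$-invariant line fields. The field $E^1$ is $\ZZ^2$-periodic, and $f$ is
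special exactly when $E^2$ is $\ZZ^2$-periodic too. Partial hyperbolicity asks in addition
that $E^1$ be uniformly contracted (the $sc$ case) or that the vectors of $\mcc$, and so
those of $E^2$, be uniformly expanded (the $cu$ case).

\begin{lem}\label{lem:length}
There is $C>0$ such that every regular $C^1$ curve $I$ in $\RR^2$, with endpoints $x$ and
$y$, satisfies
\begin{align*}
|I|&\leqslant C(1+|x^s-y^s|)\quad\text{if $I$ is tangent to $E^1$},\\
|I|&\leqslant C(1+|x^u-y^u|)\quad\text{if $I$ is tangent to $E^2$}.
\end{align*}
\end{lem}

\begin{proof}
Choose, continuously in $x\in\RR^2$, a component $S^1(x)$ of the complement of $\mcc(x)$
and a component $S^2(x)$ of its interior, so that
\[
\omega(v,w):=v^sw^u-v^uw^s>0\quad\text{for } v\in S^1(x),\ w\in S^2(x).
\]
These are open convex sectors. An integer translation sends $S^i$ to $\pm S^i$, and $DF^N$
sends $S^2$ into $\pm S^2$, with signs independent of $x$. So each $S^i$ is
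$2\ZZ^2$-periodic, and $DF^{2N}S^2\subset S^2$.

An \emph{$i$-path} is a piecewise $C^1$ path with velocities in $S^i$. It is an
\emph{$i$-loop} if its displacement (final point minus initial point) lies in $2\ZZ^2$. It
then projects to a closed curve in $\RR^2/2\ZZ^2$, whose corners can be rounded within
$S^i$.

\begin{claim}\label{cl:sign}
If a $1$-loop has displacement $n$ and a $2$-loop has displacement $m$, then $n^sm^u>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sign}]
An $i$-loop is transverse to any smooth vector field chosen in $S^{3-i}$. By the
Poincar\'e--Bendixson theorem, a nowhere vanishing vector field on the plane has no closed
transversal. Hence $n,m\neq0$, and so $n^sm^u\neq0$.

In $\RR^2/2\ZZ^2$ all crossings of the two loops are positive. Their intersection number
is a positive multiple of $\omega(n,m)$, so $\omega(n,m)\geqslant0$. The image of the
$2$-loop under $F^{2kN}$ is again a $2$-loop, and therefore
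\[
0\leqslant\omega(n,A^{2kN}m)=\mu_u^{2kN}n^sm^u-\mu_s^{2kN}n^um^s .
\]
Letting $k\to+\infty$ proves the claim.
\end{proof}

Now let $\gamma:[0,\ell]\to\RR^2$ have unit speed, with $\gamma'\in E^i\cap S^i$. The line
fields $E^1$ and $E^2\subset DF^N\mcc$ stay uniformly away from $\partial\mcc$, by
compactness of $\TT^2$. So the following holds for a large integer $q$ independent of
$\gamma$. If we move $\gamma(0),\gamma(1),\dots,\gamma(\lfloor\ell\rfloor)$ to nearest
points of $q^{-1}\ZZ^2$ and interpolate these corrections linearly, we obtain an $i$-path.
It consists of $\lfloor\ell\rfloor$ steps, each of length at most $2$.

The grid $q^{-1}\ZZ^2$ has $M=4q^2$ points modulo $2\ZZ^2$. If the path has at least $M$
steps, then two of its first $M+1$ vertices are congruent. Delete the $i$-loop between
them, and translate the tail to close the gap. What remains is an $i$-path. Repeat this
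until fewer than $M$ steps are left. If the deleted loops have displacements
$n_1,\dots,n_r$, then
\[
\gamma(\ell)-\gamma(0)=n_1+\dots+n_r+O(1),\qquad |n_j|\leqslant2M,\qquad \ell<M(r+1).
\]

By Peano's theorem there are curves $\gamma$ of every length, so loops of both kinds
exist. By Claim \ref{cl:sign}, the numbers $n^s$ therefore have the same strict sign for
all $1$-loops. Only finitely many integer vectors have norm at most $2M$. Thus for $i=1$
we get $|n_1^s+\dots+n_r^s|\geqslant cr$ with a constant $c>0$, which gives the first
inequality. For $i=2$ use the $u$-coordinate in the same way.
\end{proof}

An \emph{$i$-leaf} is the image of a unit speed $C^1$ curve $\RR\to\RR^2$ tangent to
$E^i$. Peano's theorem provides one through each point; we do not assume that it is
unique. By Lemma \ref{lem:length}, leaves are properly embedded lines (a closed subcurve
could be traversed arbitrarily often). An \emph{$i$-arc} is a non-degenerate compact
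subarc of an $i$-leaf. The maps $F^{\pm1}$ send $i$-leaves to $i$-leaves, and integer
translations send $1$-leaves to $1$-leaves.

\subsection{Semi-conjugacy}

Following \cite{F70,AH94}, define $H=(H^s,H^u):\RR^2\to\RR^2$ by
\[
H^s(x)=\lim_{k\to+\infty}\mu_s^{k}\,(F^{-k}x)^s,\qquad
H^u(x)=\lim_{k\to+\infty}\mu_u^{-k}\,(F^{k}x)^u .
\]
Since $F-A$ is bounded, consecutive terms differ by $O(\rho^k)$ and $O(|\mu_u|^{-k})$,
respectively. So $H$ is uniformly continuous, $H\circ F=A\circ H$, and
$C_H:=\|H-\mathrm{Id}\|_{C^0}$ is finite. The formula also gives $H^u(x+n)=H^u(x)+n^u$ for
$n\in\ZZ^2$.

\begin{lem}\label{lem:descend}
The map $f$ is semi-conjugate to $A$ if and only if
\begin{equation}\label{eq:equiv}
H^s(x+n)=H^s(x)+n^s\quad\text{for all }x\in\RR^2,\ n\in\ZZ^2 .
\end{equation}
In that case every semi-conjugacy is the map induced by $H$, followed by a translation.
\end{lem}

\begin{proof}
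If \eqref{eq:equiv} holds, then $H$ descends to a semi-conjugacy. Conversely, a lift
$\tilde h$ of a semi-conjugacy commutes with integer translations, and
$\tilde h\circ F=A\circ\tilde h+m$ for some $m\in\ZZ^2$. The map
$G=\tilde h+(A-\mathrm{Id})^{-1}m-H$ is bounded, and $G\circ F^k=A^k\circ G$ for all
$k\in\ZZ$. As $A$ is hyperbolic, $G=0$.
\end{proof}

A translation does not change the fibers. So whenever a semi-conjugacy $h$ is given, we
may and do assume that $h\circ\pi=\pi\circ H$. Then $\pi$ maps $H^{-1}(z)$
homeomorphically onto $h^{-1}(\pi z)$. The next proposition does not assume
\eqref{eq:equiv}.

\begin{prop}\label{prop:leaves}
The map $H$ has the following properties.
\begin{enumerate}
\item On a $1$-leaf, $H^u$ is constant, and $H^s$ is monotone with image $\RR$. On a
$2$-leaf the same holds with $s$ and $u$ exchanged.
\item Every $1$-leaf meets every $2$-leaf.
\item If $f$ is $sc$-DA, then $H^s$ is injective on each $1$-leaf, and the $2$-leaves are
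the level sets of $H^s$. If $f$ is $cu$-DA, then $H^u$ is injective on each $2$-leaf, and
the $1$-leaves are the level sets of $H^u$.
\item Each fiber $H^{-1}(z)$ is a point or a compact arc. It is a point for Lebesgue
almost every $z$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), (3) and (4) we treat one of two symmetric cases. For the other, exchange
$(1,s,F)$ with $(2,u,F^{-1})$.

(1) Let $I$ be a $1$-arc with endpoints $x,y$, and put $\Delta=|H^s(x)-H^s(y)|$. Lemma
\ref{lem:length}, applied to $F^kI$, gives
\begin{equation}\label{eq:iter}
\diam\big(A^kH(I)\big)-2C_H\leqslant|F^kI|\leqslant C(1+2C_H+\rho^k\Delta)
\quad\text{for all }k\in\ZZ .
\end{equation}
Letting $k\to+\infty$ shows that $H^u$ is constant on $I$. If $\Delta=0$, then letting
$k\to-\infty$ shows that $H^s$ is constant on $I$ as well. So the level sets of $H^s$
within a $1$-leaf are connected, which means that $H^s$ is monotone on it. By the case
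$k=0$, it is unbounded on each half of the leaf.

(2) By (1), along a $1$-leaf $x^u$ is bounded, while $x^s$ runs from $-\infty$ to
$+\infty$. Along a $2$-leaf the roles are exchanged. The two leaves thus join the two
pairs of opposite sides of a large square, and must meet.

(3) If $f$ is $sc$-DA, then $|F^kI|\to\infty$ as $k\to-\infty$, so $\Delta\neq0$ in
\eqref{eq:iter}. This is the injectivity. Let $W$ be a $2$-leaf, and let $H^s(y)$ equal
the value of $H^s$ on $W$. A $1$-leaf through $y$ meets $W$, and by injectivity it does so
at $y$. Hence $W$ is a whole level set.

(4) Suppose that $f$ is $sc$-DA and fix $a\in\RR$. By (1) and (3), the set $\{H^s=a\}$ is
a $2$-leaf, which $H^u$ maps monotonically onto $\RR$. So $H^{-1}(a,b)$ is a point or a
compact arc, and it is an arc for at most countably many $b$. The sets
$\{z\mid\diam H^{-1}(z)\geqslant\e\}$, $\e>0$, are closed because $H$ is proper. By
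Fubini's theorem they have measure zero.
\end{proof}

\section{From the special property to the semi-conjugacy}\label{sec:special}

In this section $f$ is special, so integer translations also send $2$-leaves to
$2$-leaves.

\begin{lem}\label{lem:order}
If $n\in\ZZ^2$ and $n^s>0$, then $H^s(x+n)\geqslant H^s(x)$ for all $x\in\RR^2$.
\end{lem}

\begin{proof}
Let $U=\{y\mid H^s(y)\geqslant H^s(x)\}$, and fix a $1$-leaf $V$. By Proposition
\ref{prop:leaves}(1), applied to $V$ and $V-n$, each of $U$ and $U+n$ meets $V$ in a
half-leaf along which $y^s\to+\infty$. One of these half-leaves contains the other.
Moreover, each of $U$ and $U+n$ contains every $2$-leaf that it meets, and all $2$-leaves
meet $V$. Hence $U+n\subset U$ or $U\subset U+n$.

The second inclusion would give $x-jn\in U$ for all $j\geqslant0$. This is impossible,
since $y^s$ is bounded below on $U$. So $x+n\in U$.
\end{proof}

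\begin{proof}[Proof of Theorem \ref{thmA}]
For $p=A^km$ with $m\in\ZZ^2$ and $k\geqslant0$, we have $x+p=F^k(F^{-k}x+m)$. Therefore
\begin{equation}\label{eq:almost}
|H^s(x+p)-H^s(x)-p^s|
=\rho^k\,|H^s(F^{-k}x+m)-H^s(F^{-k}x)-m^s|\leqslant2C_H\rho^k .
\end{equation}
Given $n\in\ZZ^2$ and $k$, choose such a $p$ with $n^s-\rho^k<p^s<n^s$. This is possible
because the numbers $\mu_s^km^s$ are dense in $\RR$. Lemma \ref{lem:order}, applied to
$n-p$, and \eqref{eq:almost} give
\[
H^s(x+n)\geqslant H^s(x+p)\geqslant H^s(x)+n^s-(2C_H+1)\rho^k .
\]
Hence $H^s(x+n)\geqslant H^s(x)+n^s$. Replacing $(x,n)$ by $(x+n,-n)$ gives the opposite
inequality. Now apply Lemma \ref{lem:descend}.
\end{proof}

\section{Rigidity of the exponent in the dominated direction}\label{sec:exp}

In this section $f$ is of either type, and $h$ is a semi-conjugacy. Put
\[
\phi(x)=\log\|Df|_{E^1(x)}\|,\qquad \bar\phi(z)=\max_{h^{-1}(z)}\phi,\qquad
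\lambda=\int_{\TT^2}\bar\phi\,d\Leb ,
\]
where $\Leb$ is the Haar probability measure. The function $\phi$ is continuous, and
$\bar\phi$ is upper semi-continuous. We also view $\phi$ as a periodic function on
$\RR^2$. The following lemma says that $\lambda$ is computed by Riemann sums over the sets
$A^{-j}(z)\subset\TT^2$, which have $d^j$ elements.

\begin{lem}\label{lem:riemann}
For each $\e>0$ there is an integer $J\geqslant1$ with the following property. Let
$j\geqslant J$ and $z\in\TT^2$. For each $w\in A^{-j}(z)$, let $\xi_w\in\TT^2$ satisfy
$\operatorname{dist}(h(\xi_w),w)\leqslant\rho^J$. Then
\[
\Big|\,d^{-j}\sum_{w}\phi(\xi_w)-\lambda\,\Big|\leqslant\e .
\]
\end{lem}

\begin{proof}
The groups $K_i=\ker(A^i:\TT^2\to\TT^2)$ increase and have order $d^i\to\infty$. So the
closure of their union is an infinite closed $A$-invariant subgroup. Its identity
component cannot be a circle, since $A$ has no rational eigenline. Thus $\bigcup_iK_i$ is
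dense in $\TT^2$.

Suppose that for some $\e$ there is a counterexample for every $J$. Along a subsequence,
the corresponding measures $d^{-j}\sum_w\delta_{\xi_w}$ converge to a probability measure
$\nu$ with $\int\phi\,d\nu\neq\lambda$. Then $h_*\nu$ is the limit of the measures
$d^{-j}\sum_w\delta_w$, which are invariant under translation by $K_i$ once $j\geqslant
i$. So $h_*\nu$ is invariant under a dense group of translations, and $h_*\nu=\Leb$. By
Proposition \ref{prop:leaves}(4), we have $\phi=\bar\phi\circ h$ at $\nu$-almost every
point. Hence $\int\phi\,d\nu=\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
For a $1$-arc $I$, the set $H(I)$ is a segment parallel to the stable eigenline, possibly
a point. Its length satisfies $|H(F^jI)|=\rho^j|H(I)|$ for $j\in\ZZ$. We use two facts.
First, there is $C_0$ such that
\begin{equation}\label{eq:unit}
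1\leqslant|H(I)|\leqslant2\quad\Longrightarrow\quad\big|\log|I|\big|\leqslant C_0 .
\end{equation}
Indeed, \eqref{eq:iter} bounds $|I|$ from above, and the uniform continuity of $H$ bounds
it from below. Second, $|FI|=\int_Ie^{\phi}$, so the mean value theorem gives
\begin{equation}\label{eq:mvt}
\log|FI|-\log|I|=\phi(\xi)\quad\text{for some }\xi\in I .
\end{equation}

\begin{claim}\label{cl:main}
Uniformly over all $1$-arcs $I$ with $|H(I)|=\rho^k$, we have $\log|I|=k\lambda+o(k)$ as
$k\to+\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:main}]
For $0\leqslant j\leqslant k$ and $n\in\ZZ^2$, let $I_{j,n}=F^{-j}(I+n)$. Adding $A^jm$ to
$n$ translates this arc by $m\in\ZZ^2$, so the average
\[
a_j=d^{-j}\sum_{n\in\ZZ^2/A^j\ZZ^2}\log|I_{j,n}|
\]
is well defined. By \eqref{eq:equiv}, the set $H(I_{j,n})=A^{-j}(H(I)+n)$ is a segment of
length $\rho^{k-j}$. In particular $|a_k|\leqslant C_0$ by \eqref{eq:unit}, while
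$a_0=\log|I|$.

Let $1\leqslant j\leqslant k$. We have $FI_{j,n}=I_{j-1,n}$, and each class modulo
$A^{j-1}\ZZ^2$ splits into $d$ classes modulo $A^j\ZZ^2$. So \eqref{eq:mvt} gives points
$\xi_n\in I_{j,n}$ with
\[
a_{j-1}-a_j=d^{-j}\sum_{n\in\ZZ^2/A^j\ZZ^2}\phi(\xi_n).
\]
Fix $z\in H(I)$. The points $A^{-j}(z+n)$ project bijectively onto $A^{-j}(\pi z)$, and
$H(\xi_n)$ is within $\rho^{k-j}$ of $A^{-j}(z+n)$. Given $\e>0$, Lemma \ref{lem:riemann}
therefore yields
\[
|a_{j-1}-a_j-\lambda|\leqslant\e\quad\text{for }J\leqslant j\leqslant k-J .
\]
There are at most $2J$ other values of $j$, and for them the left side is at most
$2\|\phi\|_{C^0}$. Summing over $j$, we obtain
\[
\big|\log|I|-k\lambda\big|\leqslant k\e+4J\|\phi\|_{C^0}+C_0 .
\]
Since $J$ depends only on $\e$, the claim follows.
\end{proof}

To identify $\lambda$, take $\lceil\rho^{-k}\rceil$ consecutive arcs on a $1$-leaf, each
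with image of length $\rho^k$ under $H$. Their union satisfies \eqref{eq:unit}, and by
Claim \ref{cl:main} it has length $\rho^{-k}e^{k\lambda+o(k)}$. Hence
\[
\lambda=\log\rho=\lambda^s(A)<0 .
\]

Finally, given $x\in\RR^2$, take a $1$-arc $I\ni x$ with $|H(I)|=1$. Claim \ref{cl:main}
gives $\log|F^jI|=j\lambda+o(j)$, so $|F^jI|\to0$ uniformly in $x$. By \eqref{eq:mvt} and
the uniform continuity of $\phi$,
\[
\phi(F^jx)=\log|F^{j+1}I|-\log|F^jI|+o(1)\quad\text{as }j\to+\infty .
\]
Summing over $0\leqslant j<k$ gives $\log\|DF^k|_{E^1(x)}\|=k\lambda+o(k)$, uniformly in
$x$.
\end{proof}

\section{The case of a stable bundle}\label{sec:sc}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop:leaves}(3), the $2$-leaves are the level sets of $H^s$. Integer
translations permute these sets, by \eqref{eq:equiv}. So $E^2$ is $\ZZ^2$-periodic, and
$f$ is special. Item (2) is contained in Proposition \ref{propD}.

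The diffeomorphism $F$ maps $H^{-1}(z)$ onto $H^{-1}(Az)$. So $f$ maps each fiber
$h^{-1}(z)$ homeomorphically onto $h^{-1}(Az)$. Hence the union $\Gamma$ of the one-point
fibers satisfies $f^{-1}(\Gamma)=\Gamma$. Since $f$ is a covering map,
$\Lambda=\overline\Gamma$ satisfies $f^{-1}(\Lambda)=\Lambda=f(\Lambda)$.

It remains to prove item (1). The compact set $h(\Lambda)$ has full measure by Proposition
\ref{prop:leaves}(4), so $\Lambda$ meets every fiber. Let $U$ be an open set meeting
$\Lambda$, and take $x\in U\cap\Gamma$. The open set $\TT^2\setminus h(\TT^2\setminus U)$
contains $h(x)$. It therefore contains a rational point $z$ with denominator prime to $d$.
Then $A^mz=z$ for some $m\geqslant1$, and $h^{-1}(z)\subset U$. This fiber is a point or
an arc, and $f^{2m}$ acts on it as an increasing homeomorphism preserving the non-empty
compact set $h^{-1}(z)\cap\Lambda$. The first point of that set is a periodic point in
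$U\cap\Lambda$.
\end{proof}

\section{The case of an unstable cone-field}\label{sec:cu}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{propD} gives $\lambda^s(p,f)=\lambda^s(A)$ for all $p\in\Per(f)$. As the
convergence there is uniform and $\lambda^s(A)<0$, the bundle $E^1$ is uniformly
contracted. So $f$ is both $sc$-DA and $cu$-DA, that is, Anosov. It is special by Theorem
\ref{thmC}.

Both halves of Proposition \ref{prop:leaves}(3) now apply. Two points with the same value
of $H^u$ lie on one $1$-leaf, and $H^s$ is injective on that leaf. Thus $H$ is injective.
So $h$ is a continuous bijection of $\TT^2$, and hence a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGS23} J. An, S. Gan, R. Gu and Y. Shi,
Rigidity of stable Lyapunov exponents and integrability for Anosov maps,
\emph{Comm. Math. Phys.} 402 (2023); arXiv:2205.13144.

\bibitem{ACS22} M. Andersson, P. D. Carrasco and R. Saghin,
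Non-uniformly hyperbolic endomorphisms, arXiv:2206.08295.

\bibitem{AH94} N. Aoki and K. Hiraide,
\emph{Topological theory of dynamical systems}, North-Holland, 1994.

\bibitem{CP15} S. Crovisier and R. Potrie,
\emph{Introduction to partially hyperbolic dynamics}, lecture notes, ICTP, Trieste, 2015.

\bibitem{F70} J. Franks, Anosov diffeomorphisms,
in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem{Fr82} D. Fried, The geometry of cross sections to flows,
\emph{Topology} 21 (1982), 353--371.

\bibitem{GX23} R. Gu and M. Xia,
Semi-conjugacy rigidity for endomorphisms derived from Anosov on the 2-torus,
arXiv:2311.12669.

\bibitem{GX26} R. Gu and M. Xia,
On the absence of Anosov factors for DA local diffeomorphisms, arXiv:2609.10206.

\bibitem{HH21} L. Hall and A. Hammerlindl, Partially hyperbolic surface endomorphisms,
\emph{Ergodic Theory Dynam. Systems} 41 (2021); arXiv:1811.08977.

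\bibitem{MP75} R. Ma\~n\'e and C. Pugh, Stability of endomorphisms,
in \emph{Dynamical Systems, Warwick 1974}, Lecture Notes in Math. 468, Springer, 1975.

\bibitem{MT19} S. M. Moosavi and K. Tajbakhsh,
Classification of special Anosov endomorphisms of nil-manifolds,
\emph{Acta Math. Sin. (Engl. Ser.)} 35 (2019).

\bibitem{Pr76} F. Przytycki, Anosov endomorphisms,
\emph{Studia Math.} 58 (1976), 249--285.

\bibitem{U12} R. Ures,
Intrinsic ergodicity of partially hyperbolic diffeomorphisms with a hyperbolic linear part,
\emph{Proc. Amer. Math. Soc.} 140 (2012), 1973--1985.

\end{thebibliography}

\end{document}
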